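\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\title{Polypositroids and the exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\v{\mathbf{v}}
\def\env{\mathrm{env}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lam and Postnikov that polypositroids are parametrized by Coxeter necklaces and by balanced digraphs. We verify an exchange property directly from the inequalities attached to a necklace, and read off the edge directions from it. The argument treats generic and degenerate necklaces alike, and assumes only elementary facts about convex polytopes.
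\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polypositroids}
The purpose of this note is to simplify the classification of {\it polypositroids}. A polytope belongs to this class when it satisfies two conditions. Its edges are parallel to vectors $e_i-e_j$, so that it is a {\it generalized permutohedron} \cite{Pos09}. It is also cut out by bounds on sums of cyclically consecutive coordinates, so that it is an {\it alcoved polytope} \cite{LP07}.

The model for the class comes from total positivity. Positroids are indexed by Grassmann necklaces and by decorated permutations, and a positroid is recovered from its necklace by intersecting rotated Schubert matroids \cite{Pos06,Oh}. Lam and Postnikov \cite{LP} introduced polypositroids and extended this description to them. Their parametrization, Theorem~\ref{thm:main} below, matches polypositroids with {\it Coxeter necklaces} and with {\it balanced digraphs}, and respects the cone structure on each side.

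The difficult step is to prove that the alcoved polytope $Q(\v)$ of a necklace $\v$ has the right edge directions. In \cite[Sections~6.4 and~6.5]{LP}, a graph is attached to each face of $Q(\v)$. These graphs are shown to be noncrossing when $\v$ is generic, and the direction of an edge is computed by induction on a noncrossing forest. Arbitrary necklaces are then reached by perturbation and a limit, using the deformation theory of generalized permutohedra. The converse step relies on a characterization of generalized permutohedra from \cite{PRW}.

\subsection{The exchange property}
Our proof is built on the following observation. Take $x\in Q(\v)$ and try to move a little weight from coordinate $i$ to coordinate $j$. The only obstacles are the tight intervals that contain $j$ and avoid $i$. Once the circle is cut at $i$, the maximal tight intervals are disjoint (Lemma~\ref{lem:union}). Summing over them shows that if $y\in Q(\v)$ and $x_i>y_i$, then some $j$ with $x_j<y_j$ is unobstructed (Proposition~\ref{prop:exchange}). When $x$ and $y$ are the ends of an edge, a suitable choice of $i$ keeps the move inside the edge, and so determines its direction.

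Face graphs, genericity and limits are thus not needed. For the converse step we only have to maximize two nested coordinate sums at once (Lemma~\ref{lem:nested}). In Section~\ref{sec:cone} we show that the inequalities for the cone of polypositroids, obtained in \cite[Section~8]{LP} from normal fans and matching ensembles, also follow in a few lines.

The theorem and the bijections are due to Lam and Postnikov, and Lemmas~\ref{lem:inside} and~\ref{lem:digraph} are condensed versions of their lemmas. The four intervals in Lemma~\ref{lem:union} are also compared in their noncrossing lemma, where the comparison yields a contradiction for generic necklaces.

The techniques we substitute for the rest of their proof are classical. Uncrossing tight sets goes back to Edmonds \cite{Edm} and Edmonds--Giles \cite{EG}, and Lemma~\ref{lem:nested} is a special case of Edmonds' greedy algorithm. The link between exchange and edge directions is familiar from matroid polytopes \cite{GGMS} and discrete convex analysis \cite{Mur}. The difficult step could also be deduced from the theory of crossing submodular functions of Frank \cite{Fra} and Fujishige \cite{Fuj}, together with the description of the edges of a base polytope. Our argument bypasses both. Li and Shao \cite{LS} also cut the circle and merge overlapping intervals in their proof of Ehrhart positivity, but they start from a polytope already known to be a polypositroid. None of these results is assumed below. Section numbers in \cite{LP} refer to the arXiv version of October 2020.

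\section{Polypositroids}

We write $[n]=\{1,\ldots,n\}$, take indices modulo $n$, and let $e_1,\ldots,e_n$ be the coordinate vectors of $\R^n$. For $x\in\R^n$ and $S\subseteq[n]$, put $x_S:=\sum_{i\in S}x_i$. All polytopes are nonempty and lie in a hyperplane $H_k:=\{x\in\R^n\mid x_{[n]}=k\}$, where $k\in\R$. For a polytope $P$, put
$$
f_P(S):=\max_{x\in P}x_S .
$$
We use two standard facts. Every edge of $P$ is the set of maximizers of some linear function. A vertex maximizes a linear function on $P$ if the function does not increase along any edge leaving that vertex \cite[Lemma~3.6]{Zie}.

\subsection{Generalized permutohedra}
A {\it generalized permutohedron} is a polytope each of whose edges is parallel to some $e_i-e_j$.

\begin{lemma}\label{lem:nested}
Let $P$ be a generalized permutohedron and $A\subseteq B\subseteq[n]$. Then some $z\in P$ satisfies both $z_A=f_P(A)$ and $z_B=f_P(B)$.
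\end{lemma}

\begin{proof}
Let $z$ be a vertex maximizing $x_A+x_B$, and let $u=e_i-e_j$ be the direction of an edge leaving $z$. Then $u_A+u_B\leq0$. If $u_A>0$, then $i\in A\subseteq B$, so $u_B\geq0$. If $u_B>0$, then $j\notin B\supseteq A$, so $u_A\geq0$. Both cases are impossible. Thus neither $x_A$ nor $x_B$ increases along an edge leaving $z$.
\end{proof}

\subsection{Alcoved polytopes}
For $r,s\in[n]$, the {\it cyclic interval} $[r,s]$ consists of $r,r+1,\ldots$ up to the first occurrence of $s$. Thus $[r,r]=\{r\}$ and $[r,r-1]=[n]$. We also write $[r,s):=[r,s]\setminus\{s\}$, which is empty when $r=s$. An {\it alcoved polytope} is a polytope cut out of $H_k$ by inequalities $x_I\leq b_I$, where $I$ runs over cyclic intervals and $b_I\in\R$.

\begin{definition}[\cite{LP}]
A generalized permutohedron that is alcoved is called a {\it polypositroid}.
\end{definition}

\section{Alcoved envelopes}

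The {\it alcoved envelope} of a polytope $P\subset H_k$ is
$$
\env(P):=\{x\in H_k\mid x_I\leq f_P(I)\text{ for all cyclic intervals }I\}.
$$
It is the smallest alcoved polytope containing $P$. An alcoved polytope is therefore determined by the numbers $f_P(I)$, which include $f_P([n])=k$. As in \cite[Section~4]{LP}, alcoved polytopes form a cone under addition and scaling of these numbers. In other words, the combination of $P$ and $P'$ with coefficients $\lambda,\mu\geq0$ is the envelope $\env(\lambda P+\mu P')$ of the Minkowski sum.

To a sequence $\v=(v^{(1)},\ldots,v^{(n)})$ of points of $H_k$ we attach the set
$$
Q(\v):=\{x\in H_k\mid x_{[r,s]}\leq v^{(r)}_{[r,s]}\text{ for all }r,s\in[n]\}.
$$
It is bounded, since the coordinates are bounded above and have a fixed sum. So it is an alcoved polytope unless it is empty. In the other direction, to a polytope $P\subset H_k$ we attach the sequence $\v(P)$ with coordinates
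\begin{equation}\label{eq:vP}
v^{(r)}_s:=f_P([r,s])-f_P([r,s)).
\end{equation}
By telescoping, $\v(P)$ is the unique sequence with $v^{(r)}_{[r,s]}=f_P([r,s])$ for all $r,s$. In particular its points lie in $H_k$, and for $\lambda,\mu\geq0$ we have
\begin{equation}\label{eq:env}
Q(\v(P))=\env(P),\qquad \v(\lambda P+\mu P')=\lambda\,\v(P)+\mu\,\v(P').
\end{equation}

\section{Parametrization of polypositroids}

\subsection{Coxeter necklaces}

\begin{definition}[\cite{LP}]
A sequence $\v=(v^{(1)},\ldots,v^{(n)})$ of points of $H_k$ is a {\it Coxeter necklace} if $v^{(t)}_j\leq v^{(t+1)}_j$ whenever $j\neq t$.
\end{definition}

Summing these inequalities over a set $S$ or over its complement gives
\begin{equation}\label{eq:step}
v^{(t+1)}_S\geq v^{(t)}_S\ \text{ if }t\notin S,\qquad
v^{(t+1)}_S\leq v^{(t)}_S\ \text{ if }t\in S.
\end{equation}

\begin{lemma}\label{lem:inside}
If $\v$ is a Coxeter necklace, then $Q(\v)$ contains every $v^{(t)}$, and $\v(Q(\v))=\v$.
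\end{lemma}

\begin{proof}
Fix $I=[r,s]$, and let $t$ travel once around the circle starting from $r$. By \eqref{eq:step}, the number $v^{(t)}_I$ weakly decreases during the first $|I|$ steps, and then weakly increases back to $v^{(r)}_I$. Hence $v^{(t)}_I\leq v^{(r)}_I$ for all $t$, which is the first claim. The point $v^{(r)}\in Q(\v)$ attains the bound on $x_I$, so $f_{Q(\v)}(I)=v^{(r)}_I$, which is the second.
\end{proof}

\begin{proposition}\label{prop:necklace}
If $P$ is a generalized permutohedron, then $\v(P)$ is a Coxeter necklace.
\end{proposition}

\begin{proof}
Let $j\neq r$, and choose $z$ by Lemma~\ref{lem:nested} for $A=[r+1,j)$ and $B=[r,j]$. By \eqref{eq:vP},
$$
v^{(r)}_j\ \leq\ z_B-z_{[r,j)}\ =\ z_j\ =\ z_{[r+1,j]}-z_A\ \leq\ v^{(r+1)}_j. \qedhere
$$
\end{proof}

\subsection{Balanced digraphs}
We identify a weighted digraph $G$ on $[n]$ with the real matrix $(m_{ij})$, where $m_{ij}$ is the weight of $i\to j$.

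\begin{definition}[\cite{LP}]
The digraph $G$ is {\it balanced} if $m_{ij}\geq0$ for $i\neq j$, and $\sum_jm_{ij}=\sum_jm_{ji}$ for all $i$. Loops may have weights of either sign. We put $S(G):=\sum_{i\geq j}m_{ij}$.
\end{definition}

For any sequence $\v$ of $n$ points of $\R^n$, let $G(\v)$ have weights
$$
m_{jj}:=v^{(j+1)}_j,\qquad m_{ij}:=v^{(i+1)}_j-v^{(i)}_j\quad(i\neq j).
$$

\begin{lemma}\label{lem:digraph}
The map $\v\mapsto G(\v)$ is a linear isomorphism. It takes the set of Coxeter necklaces in $H_k$ onto the set of balanced digraphs with $S(G)=k$.
\end{lemma}

\begin{proof}
The inverse is given by the partial sums $v^{(i+1)}_j=\sum_{t\in[j,i]}m_{tj}$. The necklace inequalities say that $m_{ij}\geq0$ for $i\neq j$. Since $v^{(i)}_i=\sum_tm_{ti}$, we have
$$
v^{(i+1)}_{[n]}-v^{(i)}_{[n]}=\sum_jm_{ij}-\sum_tm_{ti},\qquad v^{(1)}_{[n]}=S(G).
$$
So all the $v^{(i)}$ lie in $H_k$ exactly when indegrees equal outdegrees and $S(G)=k$.
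\end{proof}

\subsection{Parametrization}

\begin{theorem}[Lam--Postnikov {\cite[Section~6.3]{LP}}]\label{thm:main}
For every $k\in\R$, the maps $\v\mapsto Q(\v)$ and $\v\mapsto G(\v)$ put the following sets in bijection:
\begin{enumerate}
\item polypositroids in $H_k$;
\item Coxeter necklaces in $H_k$;
\item balanced digraphs $G$ on $[n]$ with $S(G)=k$.
\end{enumerate}
The necklace of a polypositroid $P$ is $\v(P)$. As $k$ varies, both maps are isomorphisms of cones: for Coxeter necklaces $\v,\v'$ and $\lambda,\mu\geq0$,
$$
Q(\lambda\v+\mu\v')=\env\bigl(\lambda Q(\v)+\mu Q(\v')\bigr),\qquad
G(\lambda\v+\mu\v')=\lambda G(\v)+\mu G(\v').
$$
\end{theorem}

The proof is completed in Section~\ref{ssec:proof}, once the exchange property is in place.

\subsection{Tight intervals}
Fix a Coxeter necklace $\v$ and a point $x\in Q(\v)$. Call $[r,s]$ {\it tight} if $x_{[r,s]}=v^{(r)}_{[r,s]}$.

\begin{lemma}\label{lem:union}
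Let $1\leq a<c\leq b<d<n$. If $[a,b]$ and $[c,d]$ are tight, then so is $[a,d]$.
\end{lemma}

\begin{proof}
Put $T=[b+1,d]$. Then
$$
x_T=x_{[c,d]}-x_{[c,b]}\ \geq\ v^{(c)}_{[c,d]}-v^{(c)}_{[c,b]}=v^{(c)}_T\ \geq\ v^{(a)}_T .
$$
The last step is \eqref{eq:step}, as none of $a,\ldots,c-1$ lies in $T$. Adding $x_{[a,b]}=v^{(a)}_{[a,b]}$ gives $x_{[a,d]}\geq v^{(a)}_{[a,d]}$, and the reverse inequality holds because $x\in Q(\v)$.
\end{proof}

\begin{proposition}[Exchange property]\label{prop:exchange}
Suppose that $y\in Q(\v)$ and $x_i>y_i$. Then there is an index $j$ with $x_j<y_j$ such that $x+\varepsilon(e_j-e_i)\in Q(\v)$ for all small $\varepsilon>0$.
\end{proposition}

\begin{proof}
After rotating all indices we may assume that $i=n$. The cyclic intervals avoiding $n$ are the ordinary intervals in $[n-1]$. Let $U$ be the union of the tight ones. By Lemma~\ref{lem:union}, the maximal tight intervals in $[n-1]$ are pairwise disjoint, so they partition $U$. On each of them $y_{[a,b]}\leq v^{(a)}_{[a,b]}=x_{[a,b]}$, and hence $y_U\leq x_U$. But $y_{[n-1]}>x_{[n-1]}$, so $y_j>x_j$ for some $j\in[n-1]\setminus U$.

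Moving $x$ in the direction $e_j-e_n$ increases $x_I$ only for those cyclic intervals $I$ that contain $j$ and avoid $n$. None of these is tight, since $j\notin U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}
Let $\v$ be a Coxeter necklace. By Lemma~\ref{lem:inside}, $Q(\v)$ is nonempty, so it is an alcoved polytope. Consider an edge with endpoints $x,y$, and a linear function $\ell(u)=\sum_t\ell_tu_t$ whose maximizers on $Q(\v)$ form this edge. Among the indices $i$ with $x_i\neq y_i$, choose one with $\ell_i$ smallest. Interchanging $x$ and $y$ if necessary, assume that $x_i>y_i$.

Proposition~\ref{prop:exchange} gives an index $j$ with $x_j<y_j$ and a point $x'=x+\varepsilon(e_j-e_i)\in Q(\v)$ with $\varepsilon>0$. The choice of $i$ ensures $\ell_j\geq\ell_i$. So $\ell(x')\geq\ell(x)$, and $x'$ lies on the edge. The edge is therefore parallel to $e_j-e_i$, and $Q(\v)$ is a polypositroid.

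Conversely, if $P$ is a polypositroid, then $\v(P)$ is a Coxeter necklace by Proposition~\ref{prop:necklace}, and $Q(\v(P))=\env(P)=P$ by \eqref{eq:env}. Since also $\v(Q(\v))=\v$, the two maps between (1) and (2) are mutually inverse. The formula for $Q(\lambda\v+\mu\v')$ follows from \eqref{eq:env}, because the polytope $\lambda Q(\v)+\mu Q(\v')$ has sequence $\lambda\v+\mu\v'$. The assertions about digraphs are Lemma~\ref{lem:digraph}. \qed

\section{The cone of polypositroids}\label{sec:cone}

We finish by recovering the two descriptions of the cone of polypositroids stated in \cite[Section~4]{LP}. Say that two sets $I,J\subseteq[n]$ {\it cross} if neither contains the other, $I\cap J\neq\emptyset$, and $I\cup J\neq[n]$.

\begin{corollary}
For an alcoved polytope $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is a polypositroid;
\item $P=\env(R)$ for some generalized permutohedron $R$;
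\item all crossing cyclic intervals $I,J$ satisfy
\begin{equation}\label{eq:cross}
f_P(I)+f_P(J)\geq f_P(I\cap J)+f_P(I\cup J).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, take $R=P$ in (2). If (2) holds, then $P=Q(\v(R))$ is a polypositroid by Proposition~\ref{prop:necklace} and Theorem~\ref{thm:main}.

Inequality \eqref{eq:cross} holds whenever a single point $z\in P$ maximizes both $x_{I\cap J}$ and $x_{I\cup J}$, for then its right side equals $z_I+z_J$. So (1) implies (3) by Lemma~\ref{lem:nested}.

Now assume (3). For $j\neq r$, the necklace inequality $v^{(r)}_j\leq v^{(r+1)}_j$ for $\v(P)$ is \eqref{eq:cross} with $I=[r,j)$ and $J=[r+1,j]$. Either these intervals cross, or $I\cap J=\emptyset$, or $I\cup J=[n]$. In the last two cases one of $x_{I\cap J}$ and $x_{I\cup J}$ is constant on $P$, so a common maximizer exists. Thus $\v(P)$ is a Coxeter necklace, and $P=Q(\v(P))$ is a polypositroid.
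\end{proof}

\begin{thebibliography}{GGMS}

\bibitem[Edm]{Edm} J.~Edmonds, Submodular functions, matroids, and certain polyhedra, in {\it Combinatorial Structures and their Applications}, Gordon and Breach, New York, 1970, 69--87.

\bibitem[EG]{EG} J.~Edmonds and R.~Giles, A min-max relation for submodular functions on graphs, {\it Ann. Discrete Math.} {\bf 1} (1977), 185--204.

\bibitem[Fra]{Fra} A.~Frank, An algorithm for submodular functions on graphs, {\it Ann. Discrete Math.} {\bf 16} (1982), 97--120.

\bibitem[Fuj]{Fuj} S.~Fujishige, Structures of polyhedra determined by submodular functions on crossing families, {\it Math. Programming} {\bf 29} (1984), 125--141.

\bibitem[GGMS]{GGMS} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson, and V.~V.~Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, {\it Adv. Math.} {\bf 63} (1987), 301--316.

\bibitem[LP07]{LP07} T.~Lam and A.~Postnikov, Alcoved polytopes I, {\it Discrete Comput. Geom.} {\bf 38} (2007), 453--478.

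\bibitem[LP24]{LP} T.~Lam and A.~Postnikov, Polypositroids, {\it Forum Math. Sigma} {\bf 12} (2024), e42; arXiv:2010.07120.

\bibitem[LS]{LS} Y.~Li and S.~Shao, Polypositroids are Ehrhart positive, arXiv:2611.36392.

\bibitem[Mur]{Mur} K.~Murota, {\it Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem[Oh]{Oh} S.~Oh, Positroids and Schubert matroids, {\it J. Combin. Theory Ser. A} {\bf 118} (2011), 2426--2435.

\bibitem[Po06]{Pos06} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[Po09]{Pos09} A.~Postnikov, Permutohedra, associahedra, and beyond, {\it Int. Math. Res. Not.} (2009), no.~6, 1026--1106.

\bibitem[PRW]{PRW} A.~Postnikov, V.~Reiner, and L.~Williams, Faces of generalized permutohedra, {\it Doc. Math.} {\bf 13} (2008), 207--273.

\bibitem[Zie]{Zie} G.~M.~Ziegler, {\it Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, New York, 1995.

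\end{thebibliography}

\end{document}
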